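\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=28mm]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hy}{\mathbb{H}^2}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\jz}{\langle z\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\uap}{u_{\mathrm{ap}}}
\newcommand{\tu}{\widetilde{u}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\tA}{\widetilde{\mathbf{A}}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
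\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\rr}{\mathrm{r}}

\begin{document}

\title[Quadratic Klein-Gordon equation with large final states]
{Long range scattering with large or rough final states for the
complex-valued quadratic Klein-Gordon equation in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the final value problem for $(\square+1)u=\lambda|u|u$ on $\R^{1+2}$
for every pair of complex amplitudes in $H^s(\R^2)$, $s>1$, and every real $\lambda$.
This removes the smallness, the weight, and the conditions on the ratio of the two amplitudes
from a theorem of Masaki, Segata and Uriya.
For nonzero amplitudes in their space $H^{2,2}$ and $\lambda\ne0$, the exact rate of convergence
is $t^{-1}(\log t)^2$.
For small bounded amplitudes we find the threshold of regularity for existence:
a solution exists if $s>0$, and need not exist if $s=0$.
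\end{abstract}

\maketitle

\section{Introduction}

We study complex-valued solutions of
\begin{equation}\label{E:NLKG}
(\square+1)u=N(u):=\lambda|u|u,\qquad (t,x)\in\R^{1+2},
\end{equation}
where $\square=\partial_t^2-\Delta$ and $\lambda\in\R$.
Given a profile $\uap$, the final value problem asks for a solution such that
$u-\uap\to0$ in $L^2$ as $t\to\infty$.
The quadratic power is critical for scattering in two dimensions (see \cite{G,Mat}),
and the relevant profiles are free waves with a logarithmic correction of the phase.
Our question is which of these profiles are attained.

For the real-valued cubic equation in one dimension, the problem was solved by
Hayashi and Naumkin \cite{HN} for small final states, and by Lindblad and Soffer \cite{LS}
for large smooth final states in the defocusing case.
Masaki and Segata \cite{MS2,MS3} treated small real final states in two and three dimensions.
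The closest work is that of Masaki, Segata and Uriya \cite{MSU}, who found the phase correction
for complex-valued solutions of \eqref{E:NLKG}. Their profile has two amplitudes $A_1$ and $B_1$.
For $\delta<1$, they construct a solution with $\|u-\uap\|_{L^2}=O(t^{-\delta})$ under three hypotheses:
\begin{itemize}
\item $A_1,B_1\in H^{2,2}:=\{f \mid \jz^2\partial^\alpha f\in L^2(\R^2),\ |\alpha|\le2\}$,
where $\jz=(1+|z|^2)^{1/2}$;
\item the ratio $|B_1|/|A_1|$ lies between two positive constants, its first derivatives are in
$L^4+L^\infty$, and its second derivatives are in $L^2+L^\infty$;
\item $A_1$ and $B_1$ are small in $L^\infty$, depending on $\delta$ and on the bounds for the ratio.
\end{itemize}

For the critical Schr\"odinger equation, large final states of finite regularity were reached by
Kawamoto and Mizutani \cite{KM} in the one dimensional defocusing case, and by Shen and Wu \cite{SW}
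for both signs in dimensions $d\le3$, with amplitudes in $H^s$, $s>d/2$.
The Klein-Gordon equation is named in \cite{SW} as a possible further application.
We know of no earlier large data result on the final value problem for \eqref{E:NLKG}, even for real solutions.

\subsection{Main result}

For $|x|<t$ we put
\[
\tau=\sqrt{t^2-|x|^2},\qquad z=x/\tau,\qquad\text{so that}\quad t=\tau\jz .
\]
For $(a,b)\in\C^2$, let $\sigma(0,b)=\frac32|b|$ and, if $a\ne0$,
\[
\sigma(a,b)=|a|L_0\Big(\frac{|b|}{|a|}\Big),\qquad
L_0(\zeta)=\frac1{2\pi}\int_0^{2\pi}|1+\zeta e^{i\theta}|(1+\zeta e^{i\theta})\,d\theta\in\R.
\]
The profile associated with a final state $\bA=(A_1,B_1)$ is
\begin{equation}\label{E:uap}
\uap(t,x)=t^{-1}\mathbf 1_{\{|x|<t\}}
\big[A_1(z)e^{-i\tau+iS_A(z)\log t}+B_1(z)e^{i\tau+iS_B(z)\log t}\big],
\end{equation}
where
\begin{equation}\label{E:S}
S_A=\tfrac\lambda2\jz^{-1}\sigma(A_1,B_1),\qquad
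S_B=-\tfrac\lambda2\jz^{-1}\sigma(B_1,A_1).
\end{equation}
We write $\vec u=(u,\partial_tu)$. Unless otherwise stated, a \emph{solution} of \eqref{E:NLKG}
on an interval $I$ satisfies $\vec u\in C(I;H^1\times L^2)$.

\begin{theorem}\label{T:main}
Let $\lambda\in\R$, $s>1$ and $A_1,B_1\in H^s(\R^2)$.
\begin{enumerate}
\item[(i)] There is $T\ge1$ such that \eqref{E:NLKG} has exactly one solution on $[T,\infty)$ with
\begin{equation}\label{E:conv}
\|u(t)-\uap(t)\|_{L^2}=o(t^{-1/2})\qquad(t\to\infty).
\end{equation}
This solution is real-valued if and only if $B_1=\overline{A_1}$.
\item[(ii)] If in addition $A_1,B_1\in H^{2,2}$, $(A_1,B_1)\not\equiv0$ and $\lambda\neq0$, then
\[
0<\limsup_{t\to\infty}\frac{t}{(\log t)^2}\|u(t)-\uap(t)\|_{L^2}<\infty .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
If $\lambda\le0$, conservation of energy extends $u$ to all times. The modified wave operator
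$(A_1,B_1)\mapsto\vec u(0)$ is then defined on the whole of $H^s\times H^s$.
\end{remark}

\begin{remark}
The profile, including its form where an amplitude vanishes, is due to \cite{MSU}.
The arXiv version of that paper prints the opposite signs in \eqref{E:S}.
With the exponentials as in \eqref{E:uap}, the signs above are dictated by
\[
(\partial_\tau^2+1)e^{\mp i\tau+iS\log\tau}=\big(\pm2S\tau^{-1}+O(\tau^{-2})\big)e^{\mp i\tau+iS\log\tau}.
\]
\end{remark}

\begin{remark}
The main step is to show that the flow linearized at $\uap$ grows, backward in time, more slowly
than any power. This is the strategy of Shen and Wu \cite{SW}. As in their work, low frequencies
are controlled by the slow growth of the linearized resonant system (see also Banica and Vega \cite{BV}),
and high frequencies by a corrected energy.
Three further points arise for \eqref{E:NLKG}.
The resonant system couples two amplitudes through the non-smooth function $\sigma$.
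The potential has infinitely many harmonics, which cause parametric resonances at relativistic frequencies.
Finally, the hyperbolic coordinate degenerates on the light cone, which matters
for amplitudes without weight.
\end{remark}

\subsection{Rough final states}

One may ask whether regularity can be dispensed with as well.
It cannot, but for small bounded amplitudes any positive amount is enough.

\begin{theorem}\label{T:rough}
\begin{enumerate}
\item[(i)] There is an absolute constant $c_0>0$ with the following property.
If $0<s\le1$, $A_1,B_1\in H^s\cap L^\infty$ and
$|\lambda|(\|A_1\|_{L^\infty}+\|B_1\|_{L^\infty})\le c_0s$,
then \eqref{E:NLKG} has a solution on some interval $[T,\infty)$ with
$\|u(t)-\uap(t)\|_{L^2}\lesssim t^{-s/8}$.
\item[(ii)] Let $\lambda\ne0$ and $B_1=0$. There are continuous compactly supported functions $A_1$,
arbitrarily small in $L^2\cap L^\infty$, for which no distributional solution
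$u\in C([T,\infty);L^2)$ of \eqref{E:NLKG} satisfies $\|u(t)-\uap(t)\|_{L^2}\to0$, whatever $T$ is.
\end{enumerate}
\end{theorem}

\begin{remark}
We do not prove uniqueness in Theorem \ref{T:rough}~(i), and we do not know whether
its smallness condition can be removed.
\end{remark}

Section \ref{S:profile} constructs approximate solutions, and Section \ref{S:lin} treats the linearized equation.
Section \ref{S:red} reduces the final value problem to an estimate of the error term.
Theorems \ref{T:main} and \ref{T:rough} are proved in Sections \ref{S:large} and \ref{S:rough}, respectively.

Implicit constants may depend on $\lambda$, $s$ and $\bA$.
We identify $\C$ with $\R^2$, write $u\cdot v=\Re(u\bar v)$, and take differentials over $\R$.
The matrix $N'(u)$, given by $N'(u)h=\lambda(|u|h+|u|^{-1}(u\cdot h)u)$, is symmetric, and it is an even
and globally Lipschitz function of $u$.
We fix a smooth $\chi:\R\to[0,1]$ with $\chi=1$ on $(-\infty,\frac12]$ and $\chi=0$ on $[1,\infty)$.

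\section{Asymptotic profile with general final states}\label{S:profile}

As in \cite{MS2,MSU}, we split the nonlinearity by a Fourier series in the fast phase.
We regard both parts as functions on $\C^2$ and never divide by an amplitude.
This is why no condition on the ratio appears.

\subsection{The resonant system}

For $Y=(a,b)\in\C^2$, let $w_0(\theta,Y)=ae^{-i\theta}+be^{i\theta}$.
By gauge invariance, the modes $e^{\pm i\theta}$ of $N(w_0(\theta,Y))$ add up to
\[
N_\rr(\theta,Y)=\lambda\sigma(a,b)ae^{-i\theta}+\lambda\sigma(b,a)be^{i\theta}.
\]
The vector field $X(Y)=\frac{i\lambda}2(\sigma(a,b)a,-\sigma(b,a)b)$ is characterized by
\begin{equation}\label{E:X}
2\partial_\theta w_0(\theta,X(Y))=N_\rr(\theta,Y).
\end{equation}
Its flow is
$\Phi_r(Y)=(ae^{i\lambda r\sigma(a,b)/2},be^{-i\lambda r\sigma(b,a)/2})$.
Put $\ell=\jz^{-1}\log t$. For $|x|<t$ we have, by homogeneity,
\begin{equation}\label{E:uap2}
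\uap=t^{-1}w_0\big(\tau,\Phi_\ell(\bA)\big)=\tau^{-1}w_0\big(\tau,\Phi_{\log t}(\jz^{-1}\bA)\big).
\end{equation}
The next proposition is proved in Appendix \ref{S:app}.

\begin{proposition}\label{P:flow}
The function $\sigma$ is Lipschitz on $\C^2$. The maps $X$ and $(r,Y)\mapsto\Phi_r(Y)$ are $C^1$
with locally Lipschitz derivatives. For $|Y|\le R$ and $j+k\le2$, we have almost everywhere
\[
|\partial_r^j\Phi_r(Y)|\lesssim_R|Y|,\qquad
|\partial_r^jD_Y^k\Phi_r(Y)|\lesssim_R(1+|r|)^k .
\]
\end{proposition}

For the non-resonant part we set
\[
w_1(\theta,Y)=\frac1{2\pi}\int_0^{2\pi}k(\theta-\theta')N(w_0(\theta',Y))\,d\theta',\qquad
k(\theta)=\sum_{n\ne\pm1}\frac{e^{in\theta}}{1-n^2}.
\]
Then
\begin{equation}\label{E:w1}
(\partial_\theta^2+1)w_1=N(w_0)-N_\rr .
\end{equation}
Since $k,k'\in L^2(0,2\pi)$, the functions $w_1$ and $\partial_\theta w_1$ have Lipschitz $Y$-derivatives,
uniformly in $\theta$. They are positively homogeneous of degree two in $Y$.

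\subsection{Hyperbolic coordinate}

The map $z\mapsto(\jz,z)$ identifies $\R^2$ with the hyperbolic plane $\Hy$.
Its area element and its nonnegative Laplacian are
\[
d\nu=\jz^{-1}dz,\qquad
\cL=-\sum_{j,k}(\delta_{jk}+z_jz_k)\partial_{z_j}\partial_{z_k}-2z\cdot\nabla_z .
\]
In the coordinate $(\tau,z)$ we have $dt\,dx=\tau^2d\tau\,d\nu$ and
\begin{equation}\label{E:box}
(\square+1)u=\tau^{-1}\cP(\tau u),\qquad \cP=\partial_\tau^2+1+\tau^{-2}\cL .
\end{equation}
For fixed $t$,
\begin{equation}\label{E:jac}
\|f\|_{L^2_x(|x|<t)}=\|t\jz^{-2}f\|_{L^2_z}.
\end{equation}
Let $\Gamma=(\Gamma_0,\Gamma_1,\Gamma_2)$ be the vector fields which read
$(t\partial_t,\jz\partial_{z_1},\jz\partial_{z_2})$ in the coordinate $(t,z)$, and let
$|\Gamma^{\le k}f|=\sum_{j\le k}|\Gamma^jf|$. Elsewhere $\partial_t$ is taken at fixed $x$.
The chain rule gives
\begin{equation}\label{E:Gamma}
\tau\partial_\tau=\Gamma_0,\quad |\cL f|\lesssim|\Gamma^{\le2}f|,\quad
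|\nabla_{t,x}f|\lesssim\jz\tau^{-1}|\Gamma f|,\quad \nabla_{t,x}\tau=(\jz,-z).
\end{equation}

\subsection{Cancellation of the resonant and non-resonant parts}

We allow the amplitude to depend on time. Let $\bA\in L^2\cap L^\infty$, and let $\tA(t,z)$, $t\ge3$, be a bounded
$\C^2$-valued function which is smooth in $t$ with values in $H^2$ and vanishes for $\jz\ge t$. Define
\begin{equation}\label{E:tu}
\tu=t^{-1}w_0(\tau,\bY)+t^{-2}w_1(\tau,\bY),\qquad \bY=\Phi_\ell(\tA),
\end{equation}
with $\tu=0$ for $|x|\ge t$, and put $\cR=(\square+1)\tu-N(\tu)$.
Since $H^2\subset W^{1,4}\cap C^0$, we have $\tu\in H^2_{\mathrm{loc}}$.
In particular $(\tu,\partial_t\tu)$ is continuous in $H^1\times L^2$.

\begin{proposition}\label{P:app}
Let $m=1+\ell$. With constants depending also on $\sup|\tA|$,
\begin{gather}
\|\tu-\uap\|_{L^2_x}\lesssim(\log t)\|\jz^{-2}(\tA-\bA)\|_{L^2_z}+t^{-1}\|\tA\|_{L^2_z},\label{E:a}\\
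|\nabla_{t,x}\tu-t^{-1}(\nabla_{t,x}\tau)\,\partial_\theta w_0(\tau,\bY)|\lesssim\tau^{-2}m|\Gamma^{\le1}\tA|,\label{E:b}\\
\|(\tu,\partial_t\tu)\|_{H^1\times L^2}\lesssim\|\tA\|_{L^2_z}+t^{-1}(\log t)\|\Gamma^{\le1}\tA\|_{L^2_z},\label{E:c}\\
t\jz^{-2}|\cR|\lesssim m^2\big(t^{-1}\jz^{-1}|\Gamma_0\tA|+t^{-2}|\Gamma^{\le2}\tA|+t^{-2}|\Gamma\tA|^2\big).\label{E:d}
\end{gather}
\end{proposition}

\begin{proof}
Estimate \eqref{E:a} follows from \eqref{E:uap2}, \eqref{E:jac} and Proposition \ref{P:flow}.
Since $|\Gamma^{\le2}\ell|\lesssim m$, the same proposition gives
\begin{gather*}
|\Gamma^{\le1}\bY|\lesssim m|\Gamma^{\le1}\tA|,\qquad
|\Gamma^{\le2}\bY|+|\Gamma\bY|^2\lesssim Z:=m^2(|\Gamma^{\le2}\tA|+|\Gamma\tA|^2),\\
\Gamma_0\bY=\jz^{-1}X(\bY)+O(m|\Gamma_0\tA|).
\end{gather*}
The first bound and \eqref{E:Gamma} yield \eqref{E:b}, and \eqref{E:c} follows by \eqref{E:jac}.

Let $F(\theta,t,z)=w_0(\theta,\bY)+t^{-1}w_1(\theta,\bY)$. Then $|\Gamma^{\le2}F|\lesssim Z$ at fixed $\theta$.
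By \eqref{E:box} and \eqref{E:Gamma},
\[
t(\square+1)\tu=\big[(\partial_\theta^2+1)F+2\tau^{-1}\Gamma_0\partial_\theta F\big]_{\theta=\tau}+O(\tau^{-2}Z).
\]
The first term in the bracket is $t^{-1}(N(w_0)-N_\rr)$ by \eqref{E:w1}.
The second is $t^{-1}N_\rr+O(\tau^{-1}m|\Gamma_0\tA|+\tau^{-2}Z)$ by \eqref{E:X}.
Moreover $tN(\tu)=t^{-1}N(w_0)+O(t^{-2}|\tA|)$.
Hence $t|\cR|\lesssim\tau^{-1}m|\Gamma_0\tA|+\tau^{-2}Z$, which gives \eqref{E:d}.
\end{proof}

\section{The linearized equation}\label{S:lin}

In Sections \ref{S:lin}--\ref{S:large} we assume that $\bA\in H^s$ with $s>1$.
Thus $\bA$ is bounded, uniformly H\"older continuous of some order $\beta\in(0,1)$, and tends to zero at infinity.
Let
\[
V=N'(\uap),\qquad \cH=H^{1/2}\times H^{-1/2}.
\]
Note that $|V|\lesssim t^{-1}|\bA(z)|\mathbf 1_{\{|x|<t\}}$.

\begin{proposition}\label{P:lin}
Let $\delta>0$. If $(\square+1-V)h=0$ and $\vec h\in C([1,\infty);\cH)$, then
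\[
\|\vec h(t_0)\|_{\cH}\lesssim_\delta(t_1/t_0)^\delta\|\vec h(t_1)\|_{\cH}\qquad(1\le t_0\le t_1).
\]
\end{proposition}

\subsection{A first order system on the hyperbolic plane}

Throughout this section $h$ and $w_0$ are regarded as $\R^2$-valued, and
\emph{the symbols $i$, $\Re$ and the bar refer to the complexification $\C^2=\R^2+i\R^2$}.
The relation $w_0(\theta,Y)=\Re(e^{-i\theta}y)$ defines a real-linear isomorphism $Y\mapsto y$ with $|y|^2=2|Y|^2$.
We use it to transport $X$ and $\Phi_r$ to the variable $y$. Set
\[
\cV(\theta,y)=N'(\Re(e^{-i\theta}y)),\qquad
\cV_n(y)=\frac1\pi\int_0^\pi e^{in\theta}\cV(\theta,y)\,d\theta\quad(n=0,2).
\]
The matrix $\cV$ is real, symmetric, $\pi$-periodic in $\theta$ and Lipschitz in $y$.
Identity \eqref{E:X} becomes $X(y)=\frac i{2\pi}\int_0^{2\pi}e^{i\theta}N(\Re(e^{-i\theta}y))\,d\theta$. Therefore
\begin{equation}\label{E:DX}
DX(y)\xi=\tfrac i2\big(\cV_0(y)\xi+\cV_2(y)\bar\xi\,\big).
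\end{equation}
From now on $y=y(\tau,z)$, $\tau\ge1$, corresponds to $\Phi_{\log t}(\jz^{-1}\bA)=\jz^{-1}\Phi_\ell(\bA)$.
It takes values in a closed ball $\mathbb B$. A dot denotes $\tau\partial_\tau$, so that $\dot y=X(y)$.

We write $\|\cdot\|$ for the norm of $L^2(\Hy;\C^2)$ and for the operator norm, and $(\cdot,\cdot)$ for the real part
of the inner product. Let $\omega=(1+\tau^{-2}\cL)^{1/2}$. Then $\dot\omega=-(\omega-\omega^{-1})$.
By \eqref{E:uap2} and \eqref{E:box}, the equation $(\square+1-V)h=f$ takes the form
\begin{equation}\label{E:w}
\partial_\tau^2w+\omega^2w=\tau^{-1}\cV(\tau,y)w+g,\qquad w=\tau h,\quad g=\tau f.
\end{equation}
The function $\psi=\omega^{1/2}w+i\omega^{-1/2}\partial_\tau w$ then solves
\begin{equation}\label{E:psi}
\partial_\tau\psi=-i\omega\psi+\tau^{-1}B\psi+i\omega^{-1/2}g,
\end{equation}
where
\[
B\psi=-\tfrac12(1-\omega^{-2})\bar\psi+\tfrac i2\omega^{-1/2}\cV(\tau,y)\omega^{-1/2}(\psi+\bar\psi).
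\]
We define the resonant part of $B$ by
\[
B_\rr\psi=\tfrac i2(W_0\psi+e^{-2i\tau}W_2\bar\psi),\qquad W_n=\omega^{-1/2}\cV_n(y)\omega^{-1/2}.
\]
Both are uniformly bounded real-linear operators.
Let $U(\tau,\tau')$ be the propagator from $\tau'$ to $\tau$ of \eqref{E:psi} with $g=0$.
Let $U_\rr$ and $U_0$ be the propagators obtained on replacing $B$ by $B_\rr$ and by $0$.
Thus $U_0(\tau,\tau')=\exp(-i\int_{\tau'}^\tau\omega)$ is unitary, and $U$, $U_\rr$ are defined by Duhamel's formula.
By Gronwall's inequality they are bounded as long as $|\log(\tau'/\tau)|$ is bounded.

\begin{lemma}\label{L:comm}
Let $f$ be continuous on $[0,\infty)$ and vanish at infinity, and let $G\in C(\mathbb B)$. Then for $j=1,2$,
\[
\big\|[f(\tau^{-j}\cL),G(y(\tau))]\big\|\to0\qquad(\tau\to\infty),
\]
uniformly for $f$ and $G$ in sets which are compact for the supremum norm.
\end{lemma}

\begin{proof}
Let $d=d(z,z')$ be the hyperbolic distance. If $d\le1$, then $|z-z'|\lesssim\jz d$ and
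$|\log\jz-\log\langle z'\rangle|\le d$. Hence $\jz^{-1}|\bA(z)-\bA(z')|\lesssim d^\beta$, and at fixed $\tau$
the values of $\ell$ at $z$ and $z'$ differ by $O((1+\log\tau)d)$. Proposition \ref{P:flow} gives
\[
|y(\tau,z)-y(\tau,z')|\lesssim(1+\log\tau)d^\beta .
\]
This also holds for $d\ge1$, because $y$ is bounded.

The heat kernel $p_\kappa(z,z')$ of $e^{-\kappa\cL}$ is a symmetric probability kernel.
Since $-\cL\cosh d=2\cosh d$ and $d^2\le2(\cosh d-1)$, it satisfies
$\int p_\kappa d^2\,d\nu(z')\le2(e^{2\kappa}-1)$.
If $G$ is Lipschitz, Schur's test and H\"older's inequality give
\[
\|[e^{-\kappa\cL},G(y)]\|\lesssim(1+\log\tau)\kappa^{\beta/2}\qquad(0<\kappa\le1).
\]
This proves the lemma for such $G$ and $f(\xi)=e^{-n\xi}$, $n=1,2,\dots$.
The commutator is bilinear in $(f,G)$ with norm at most $2\sup|f|\sup|G|$.
The Stone-Weierstrass theorem therefore gives the general case and the uniformity.
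\end{proof}

We apply the lemma to matrices entry by entry. For real $f$ it also applies to real-linear matrices on $\C^2\cong\R^4$.

\subsection{The resonant part}

\begin{lemma}\label{L:res}
For every $\eps>0$ we have $\|U_\rr(\tau,\tau')\|\lesssim_\eps(\tau'/\tau)^{3\eps}$ for $1\le\tau\le\tau'$.
\end{lemma}

\begin{proof}
Let $\psi$ evolve by $U_\rr$, and put $\phi=e^{i\tau}\psi$. Then
\[
\dot\phi=-i\Omega\phi+\tfrac i2(W_0\phi+W_2\bar\phi),\qquad
\Omega=\tau(\omega-1)=\frac{\Lambda}{1+\sqrt{1+\Lambda/\tau}},\qquad \Lambda=\tau^{-1}\cL .
\]

\emph{High frequencies.} For small $\eta>0$ let $Q=\int_0^\eta e^{-r\Omega}W_2e^{-r\Omega}dr$. As forms,
\[
\Omega Q+Q\Omega=W_2-e^{-\eta\Omega}W_2e^{-\eta\Omega}.
\]
Since $\dot\Omega=-\omega^{-1}\Omega$, the operators $e^{-r\Omega}$ are Lipschitz in $\log\tau$, uniformly in $r$.
So is $W_2$. Hence the norm of $Q$ and its Lipschitz constant in $\log\tau$ are $O(\eta)$.
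As $W_0$ is self-adjoint, we obtain
\[
\tau\partial_\tau\|\phi\|^2=(iW_2\bar\phi,\phi),\qquad
\tau\partial_\tau(Q\bar\phi,\phi)=(i(\Omega Q+Q\Omega)\bar\phi,\phi)+O(\eta)\|\phi\|^2
\]
for almost every $\tau$. (For $L^2$ solutions, integrate first over $r\in[r_0,\eta]$, where $e^{-r\Omega}$ is smoothing,
and let $r_0\to0$ in the time-integrated identity.)
Put $\cE_1=\|\phi\|^2-(Q\bar\phi,\phi)$, and fix $\eta$ so small that
\begin{equation}\label{E:E1}
\tfrac12\|\phi\|^2\le\cE_1\le2\|\phi\|^2,\qquad
\dot\cE_1\ge-\eps\|\phi\|^2-C\|e^{-\eta\Omega}\phi\|^2 .
\end{equation}

\emph{Low frequencies.} Define a real symmetric matrix on $\C^2\cong\R^4$ by
\[
q(y)=\int_0^\infty e^{-\eps r}D\Phi_{-r}(y)^*D\Phi_{-r}(y)\,dr .
\]
By Proposition \ref{P:flow}, the integral converges uniformly on $\mathbb B$.
Thus $q$ is continuous, and $c_\eps\le q\le C_\eps$ on $\mathbb B$ with $c_\eps>0$.
If $\xi(\rho)=D\Phi_\rho(y_0)\xi_0$, then
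\[
q(\Phi_\rho(y_0))\xi(\rho)\cdot\xi(\rho)=\int_{-\infty}^\rho e^{-\eps(\rho-r)}|\xi(r)|^2dr.
\]
Differentiating in $\rho$, we see that $q=q(y(\tau,z))$ satisfies
\begin{equation}\label{E:q}
\dot q+q\,DX(y)+DX(y)^*q=1-\eps q\ge-\eps q .
\end{equation}
Fix $k\ge C_\eps/c_\eps$, and put $\phi_1=e^{-k\Lambda}\phi$ and $\cE_2=(q\phi_1,\phi_1)$.
Below, $o(1)$ refers to $\tau\to\infty$ and is independent of $\phi$.
The operators $(\Omega-\frac12\Lambda)e^{-k\Lambda}$ and $(\omega^{-1/2}-1)e^{-k\Lambda}$ are $o(1)$ in norm.
Hence $\dot\Lambda=-\Lambda$, Lemma \ref{L:comm} and \eqref{E:DX} imply
\[
\dot\phi_1=(k-\tfrac i2)\Lambda\phi_1+DX(y)\phi_1+o(1)\phi .
\]
Using Lemma \ref{L:comm} again, and then the choice of $k$, we get
\[
\big(q(k-\tfrac i2)\Lambda\phi_1,\phi_1\big)
=\big(q(k-\tfrac i2)\Lambda^{1/2}\phi_1,\Lambda^{1/2}\phi_1\big)+o(1)\|\phi\|^2\ge-o(1)\|\phi\|^2 .
\]
Together with \eqref{E:q}, this gives
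\begin{equation}\label{E:E2}
\dot\cE_2\ge-\eps\cE_2-o(1)\|\phi\|^2 .
\end{equation}

\emph{Conclusion.} We have $\Omega\ge\Lambda/(1+\sqrt{1+\Lambda})$, and the right side tends to infinity with $\Lambda$.
By the spectral theorem, there is $C'$ independent of $\tau$ such that the last term of \eqref{E:E1} obeys
$C\|e^{-\eta\Omega}\phi\|^2\le\eps\|\phi\|^2+C'\cE_2$.
The energy $\cE=\cE_1+\eps^{-1}C'\cE_2$ is comparable to $\|\phi\|^2$. By \eqref{E:E1} and \eqref{E:E2},
\[
\dot\cE\ge-3\eps\|\phi\|^2-2C'\cE_2\ge-6\eps\cE
\]
for large $\tau$. Integration proves the lemma.
\end{proof}

\subsection{The non-resonant part}

The remaining harmonics of $\cV$ do resonate at $\omega=2,3,\dots$.
However, $\omega$ drifts with $\tau$, so each frequency is resonant only for a short time.
We express this by a smoothing estimate in the sense of Kato \cite{K}.

\begin{lemma}\label{L:nonres}
For every $R>1$ we have $\|U(T,RT)-U_\rr(T,RT)\|\to0$ as $T\to\infty$.
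\end{lemma}

\begin{proof}
For a bounded family $E(\tau)$ of real-linear operators, put
\[
\widehat E(\tau)=U_0(1,\tau)E(\tau)U_0(\tau,1),\qquad
|E|_*=\limsup_{T\to\infty}\sup_{T\le T'\le RT}\Big\|\int_T^{T'}\widehat E(\tau)\frac{d\tau}\tau\Big\| .
\]
This is a seminorm, and it vanishes if $\|E(\tau)\|\to0$.
Let $\widehat U(\tau,\tau')=U_0(1,\tau)U(\tau,\tau')U_0(\tau',1)$, and define $\widehat U_\rr$ likewise. Then
\[
\widehat U(T,RT)-\widehat U_\rr(T,RT)
=-\int_T^{RT}\widehat U_\rr(T,\tau)\big(\widehat B-\widehat B_\rr\big)(\tau)\,\widehat U(\tau,RT)\frac{d\tau}\tau .
\]
The outer factors are $O_R(1)$ and their $\tau$-derivatives are $O_R(\tau^{-1})$.
After an integration by parts, it is therefore enough to show $|B-B_\rr|_*=0$.
Write $B-B_\rr=-\frac12E_0+\frac i2E_1+\frac i2E_2$, where
\[
E_0\psi=(1-\omega^{-2})\bar\psi,\quad
E_1\psi=\omega^{-\frac12}G_1(\tau,y)\omega^{-\frac12}\psi,\quad
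E_2\psi=\omega^{-\frac12}G_2(\tau,y)\omega^{-\frac12}\bar\psi,
\]
with $G_1(\theta,y)=\cV-\cV_0$ and $G_2(\theta,y)=\cV-e^{-2i\theta}\cV_2$.

We have $\widehat E_0\psi=\exp(2i\int_1^\tau\omega)(1-\omega^{-2})\bar\psi$.
The function $(1-\omega^{-2})/(\omega\tau)$ is $O(\tau^{-1})$ and its derivative is $O(\tau^{-2})$, uniformly on the spectrum of $\cL$.
An integration by parts gives $|E_0|_*=0$.

Next fix an integer $n\ge1$, and consider the average
\[
E^{[n]}(\tau)=\frac1{n\pi}\int_0^{n\pi}U_0(\tau,\tau+r)E(\tau+r)U_0(\tau+r,\tau)\,dr .
\]
Since $\widehat{E^{[n]}}(\tau)$ is the mean of $\widehat E$ over $[\tau,\tau+n\pi]$, we have $|E^{[n]}|_*=|E|_*$.
Write $\omega=\omega(\tau)$ and $y=y(\tau)$. For $0\le r\le n\pi$ we have $y(\tau+r)=y+O_n(\tau^{-1})$ and
\[
\omega(\tau+r)^{-1/2}U_0(\tau+r,\tau)=\omega^{-1/2}e^{-ir\omega}+O_n(\tau^{-1/2}).
\]
Indeed, the phases differ by $O_n(\omega/\tau)$, and $\omega^{-1/2}\min(1,\omega/\tau)\le\tau^{-1/2}$.
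Lemma \ref{L:comm} now gives
\[
E_1^{[n]}=\frac1{n\pi}\int_0^{n\pi}G_1(\tau+r,y)\,dr\;\omega^{-1}+o(1)=o(1),
\]
so that $|E_1|_*=0$. In the same way,
\begin{align*}
E_2^{[n]}\psi&=\frac1{n\pi}\int_0^{n\pi}G_2(\tau+r,y)\,\omega^{-1}e^{2ir\omega}\bar\psi\,dr+o(1)\psi\\
&=\frac1\pi\int_0^\pi G_2(\tau+r,y)\,g_{n,r}(\omega)\bar\psi\,dr+o(1)\psi,
\end{align*}
where
\[
g_{n,r}(\mu)=\mu^{-1}D_n(\mu)(e^{2ir\mu}-e^{2ir}),\qquad D_n(\mu)=\frac1n\sum_{j=0}^{n-1}e^{2\pi ij\mu}.
\]
Here we used periodicity and $\int_0^\pi G_2(\tau+r,y)e^{2ir}dr=0$.

For each point of the spectrum of $\cL$, the substitution $\mu=\omega(\tau)$ gives $d\tau/\tau=-\mu\,d\mu/(\mu^2-1)$.
Also $|g_{n,r}(\mu)|\lesssim\mu^{-1}|D_n(\mu)|\min(1,\mu-1)$ for $0\le r\le\pi$. Hence
\begin{equation}\label{E:kato}
\int_1^\infty\big\||g_{n,r}|^{1/2}(\omega(\tau))\psi\big\|^2\frac{d\tau}\tau\lesssim d_n\|\psi\|^2,\qquad
d_n:=\int_1^\infty|D_n(\mu)|\frac{d\mu}{\mu^2}.
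\end{equation}
By Lemma \ref{L:comm}, we may move the factor $|g_{n,r}|^{1/2}(\omega)$ to the left of $G_2$ at the cost of $o(1)$.
The unitary operators $U_0$ commute with functions of $\cL$.
So duality, the Cauchy-Schwarz inequality in $\tau$ and \eqref{E:kato} yield
$|E_2|_*=|E_2^{[n]}|_*\lesssim d_n$, with a constant independent of $n$.
Since $|D_n|\le1$ and $D_n\to0$ off the integers, $d_n\to0$. Thus $|E_2|_*=0$.
\end{proof}

\subsection{Proof of Proposition \ref{P:lin}}

\begin{proof}
We may assume $\delta\le\frac12$. By Lemma \ref{L:res} with $\eps=\delta/12$, we can fix $R$ so large that
$\|U_\rr(T,RT)\|+1\le R^{\delta/2}$ for all $T\ge1$.
By Lemma \ref{L:nonres}, $\|U(T,RT)\|\le R^{\delta/2}$ for large $T$. Iteration gives
\begin{equation}\label{E:U}
\|U(\tau,\tau')\|\lesssim_\delta(\tau'/\tau)^{\delta/2}\qquad(1\le\tau\le\tau').
\end{equation}

We now return to the time $t$. By Gronwall's inequality we may assume $t_0\ge T_0$, with $T_0$ chosen below.
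By density we may take $\vec h(t_1)\in C_c^\infty$.
Let $h_0$ be the free solution with the same data at $t_1$, and let $f=\mathbf 1_{[t_0,t_1]}(t)Vh_0$. Then
\[
\|t^{\delta+1/2}f\|_{L^2_{t,x}}\lesssim D:=t_1^\delta\|\vec h(t_1)\|_\cH .
\]
Let $h_1$ solve $(\square+1-V)h_1=f$ for $t\ge1$ and vanish for $t\ge t_1$. Then $h=h_0+h_1$ on $[t_0,t_1]$.

The function $h_1$ belongs to $H^1_{t,x}$ and has bounded support.
Thus $w=\tau h_1$ is a weak solution of \eqref{E:w} on $\{\tau>1\}$, vanishing for $\tau\ge t_1$, and $\psi\in L^2(d\tau\,d\nu)$.
Applying the spectral projections $\mathbf 1_{[0,n]}(\cL)$ to \eqref{E:psi} and letting $n\to\infty$,
we see that $\psi$ is given by Duhamel's formula. By \eqref{E:U},
\[
\|w(\tau)\|\le\|\psi(\tau)\|\lesssim\int_\tau^\infty(\tau'/\tau)^{\delta/2}\|g(\tau')\|\,d\tau' .
\]
Hardy's inequality and $dt\,dx=\tau^2d\tau\,d\nu$ give the middle inequality in
\[
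\|t^{\delta-\frac12}h_1\|_{L^2_{t,x}(\tau\ge1)}\le\|\tau^{\delta-\frac12}h_1\|_{L^2_{t,x}(\tau\ge1)}
\lesssim\|\tau^{\delta+\frac12}f\|_{L^2_{t,x}(\tau\ge1)}\lesssim D,
\]
and the other two follow from $\tau\le t$.

Let $J=\|t^{\delta+1/2}Vh_1\|_{L^2_{t,x}(t\ge t_0)}$, which is finite.
From $\|h_1(t)\|_{L^2}\le\int_t^\infty\|Vh_1+f\|_{L^2}dt'$ and Hardy's inequality,
we have $\|t^{\delta-1/2}h_1\|_{L^2_{t,x}(t\ge t_0)}\lesssim J+D$.
At the points of the cone where $\tau<1$ and $t\ge t_0$, we have $\jz\ge T_0$. Therefore
\[
J\lesssim D+(J+D)\sup_{\jz\ge T_0}|\bA(z)| .
\]
For $T_0$ large this gives $J\lesssim D$. Finally, by the free energy estimate and the Cauchy-Schwarz inequality,
\[
\|\vec h(t_0)\|_\cH\lesssim\|\vec h(t_1)\|_\cH+\|Vh_1+f\|_{L^1([t_0,t_1];L^2)}\lesssim t_0^{-\delta}D .\qedhere
\]
\end{proof}

\section{Reduction to an estimate of the error term}\label{S:red}

For a compact interval $I$, let $\|h\|_{S(I)}=\|\vec h\|_{L^\infty(I;\cH)}+\|h\|_{L^4(I\times\R^2)}$.
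Let $\|F\|_{\cN(I)}$ be the $S(I)$ norm of the solution of $(\square+1)h=F$ with zero data at the right end of $I$.
Strichartz' estimate \cite{St} states that $\|h\|_{S(I)}\lesssim\|\vec h(0)\|_\cH$ for free solutions.
The Christ-Kiselev lemma \cite{CK} states that if an operator $\int K(t,t')F(t')dt'$ is bounded from vector-valued
$L^p$ to $L^q$ and $p<q$, then its truncation to $t'>t$ obeys the same bound up to a constant.
With duality, these give
\begin{equation}\label{E:str}
\|F\|_{\cN(I)}\lesssim\min\big(\|F\|_{L^1(I;L^2)},\|F\|_{L^{4/3}(I\times\R^2)}\big).
\end{equation}

\begin{proposition}\label{P:red}
Suppose that $(\tu,\partial_t\tu)$ is continuous and bounded in $H^1\times L^2$ for $t\ge3$, and that
$\|\tu-\uap\|_{L^2}=o(t^{-1/2})$.
Suppose that $\cR=(\square+1)\tu-N(\tu)\in L^1_{\mathrm{loc}}L^2$ satisfies
\[
\rho(t):=\sup_{T\ge t}\ \sup_{I\subset[T,2T]}T^{1/2}\|\cR\|_{\cN(I)}\to0\qquad(t\to\infty).
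\]
Then \eqref{E:NLKG} has a solution on some interval $[T,\infty)$ with $\|u-\tu\|_{L^2}\lesssim t^{-1/2}\rho(t)$.
It is the only solution satisfying \eqref{E:conv}.
\end{proposition}

We first extend Proposition \ref{P:lin} to perturbed potentials.

\begin{lemma}\label{L:pert}
For $\kappa>0$ there is $\eta>0$ with the following property.
Let $1\le t_0<t_1$, and let $V_1$ be a matrix-valued function with $\|V_1(t)\|_{L^2}\le\eta t^{-1/2}$ on $[t_0,t_1]$.
If $\vec h\in C([t_0,t_1];H^1\times L^2)$ and $(\square+1-V-V_1)h=F$, then, with $I_t=[t,2t]\cap[t_0,t_1]$,
\[
\sup_{t_0\le t\le t_1}t^\kappa\|h\|_{S(I_t)}\lesssim_\kappa
t_1^\kappa\|\vec h(t_1)\|_\cH+\sup_{t_0\le t\le t_1}t^\kappa\|F\|_{\cN(I_t)} .
\]
\end{lemma}

\begin{proof}
We have $\|V\|_{L^1(I_t;L^\infty)}\lesssim1$. By Gronwall's inequality and \eqref{E:str},
a solution of $(\square+1-V)v=G$ satisfies $\|v\|_{S(I_t)}\lesssim\|\vec v(\max I_t)\|_\cH+\|G\|_{\cN(I_t)}$.
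Split $F+V_1h$ according to the intervals $I_{2^jt}$, and use Proposition \ref{P:lin} with $\delta=\kappa/2$
to carry each contribution back to $I_t$. This gives
\[
\|h\|_{S(I_t)}\lesssim(t_1/t)^{\kappa/2}\|\vec h(t_1)\|_\cH
+\sum_{j\ge0,\ 2^jt<t_1}2^{j\kappa/2}\|F+V_1h\|_{\cN(I_{2^jt})}.
\]
By \eqref{E:str} and H\"older's inequality,
$\|V_1h\|_{\cN(I_t)}\lesssim\|V_1\|_{L^2(I_t\times\R^2)}\|h\|_{L^4(I_t\times\R^2)}\le\eta\|h\|_{S(I_t)}$.
We multiply by $t^\kappa$, take the supremum, and absorb this term.
\end{proof}

We also recall two standard facts.
First, \eqref{E:NLKG} is locally well-posed in $H^1\times L^2$ and conserves energy.
Since $\|u\|_{L^3}^3\lesssim\|u\|_{L^2}^2\|\nabla u\|_{L^2}$, the energy and the $L^2$ norm control the norm in $H^1\times L^2$.
So a solution continues as long as its $L^2$ norm is bounded.
Second, if $u_n$ are solutions on $[T,n]$ that are uniformly bounded in $H^1\times L^2$, then a subsequence converges
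in $C_{\mathrm{loc}}([T,\infty);L^2_{\mathrm{loc}})$, by the Rellich and Arzel\`a-Ascoli theorems.
The limit $u$ solves \eqref{E:NLKG} in the sense of distributions, and $\vec u$ is bounded in $H^1\times L^2$.
As $N(u)\in L^\infty L^2$, the linear theory shows that $u$ is a solution.

\begin{proof}[Proof of Proposition \ref{P:red}]
Let $u_n$ be the solution with the same Cauchy data as $\tu$ at $t=n$. Then $h=u_n-\tu$ satisfies
\[
(\square+1-V-V_1)h=-\cR,\qquad V_1=\int_0^1N'(\tu+rh)\,dr-N'(\uap),
\]
and $|V_1|\lesssim|h|+|\tu-\uap|$.
Take $\eta_1$ small and then $T$ large, independently of $n$.
If $\|h(t)\|_{L^2}\le\eta_1t^{-1/2}$ on $[t_0,n]\subset[T,n]$, then Lemma \ref{L:pert} with $\kappa=\frac12$, applied on $[t,n]$, gives
\[
\|h(t)\|_{L^2}\le Ct^{-1/2}\rho(t)\le\tfrac12\eta_1t^{-1/2}\qquad(t_0\le t\le n).
\]
By continuity, $u_n$ exists on $[T,n]$ and obeys this bound there.
The energies of the $u_n$ are bounded, so a subsequence converges to a solution $u$. Fatou's lemma gives the stated estimate.

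Let $u_1,u_2$ be solutions satisfying \eqref{E:conv}, and put $h=u_1-u_2$.
Both are bounded in $L^2$, and hence in $H^1\times L^2$.
Since $L^1\subset H^{-2}$, the equation gives $\|\partial_t^2h\|_{H^{-2}}\lesssim\|h\|_{L^2}\lesssim t^{-1/2}$.
Taylor's formula on $[t,t+1]$ then gives $\|\partial_th\|_{H^{-2}}\lesssim t^{-1/2}$.
By interpolation, $\|\vec h(t)\|_\cH\lesssim t^{-1/8}$.
As above, $(\square+1-V-V_1)h=0$ with $|V_1|\lesssim|u_1-\uap|+|u_2-\uap|$.
Apply Lemma \ref{L:pert} with $\kappa=\frac1{16}$ and $t_0$ large, and let $t_1\to\infty$.
We get $h=0$ for $t\ge t_0$, and so $u_1=u_2$ by uniqueness for the Cauchy problem.
\end{proof}

\section{Large final states}\label{S:large}

\subsection{A gain near the light cone}

The following lemma allows us to work without a weight on $\bA$.

\begin{lemma}\label{L:cone}
Let $T,M\ge1$ and $I\subset[T,2T]$. If $F$ vanishes outside $\Sigma=\{t\in I,\ |x|<t,\ \jz\ge M\}$, then
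$\|F\|_{\cN(I)}\lesssim TM^{-1/2}\|F\|_{L^\infty(I;L^2)}$.
\end{lemma}

\begin{proof}
Let $h$ be a free solution. The energy flux through the cone $t=|x|+c$ controls $\int|h(|x|+c,x)|^2dx$.
On $\Sigma$ we have $0<t-|x|\le\tau^2/t\le2TM^{-2}$. Integrating in $c$, we obtain
$\|h\|_{L^2(\Sigma)}\lesssim T^{1/2}M^{-1}\|\vec h(0)\|_{H^1\times L^2}$.
Also $\|h\|_{L^2(\Sigma)}\lesssim T^{1/2}\|\vec h(0)\|_{L^2\times H^{-1}}$.
Interpolation gives $\|h\|_{L^2(\Sigma)}\lesssim(T/M)^{1/2}\|\vec h(0)\|_\cH$. By duality,
\[
\Big\|\int e^{\pm it\langle\nabla\rangle}F(t)\,dt\Big\|_{H^{-1/2}}\lesssim(T/M)^{1/2}\|F\|_{L^2(\Sigma)} .
\]
Strichartz' estimate and the Christ-Kiselev lemma now give $\|F\|_{\cN(I)}\lesssim(T/M)^{1/2}\|F\|_{L^2(\Sigma)}$.
\end{proof}

\subsection{Proof of Theorem \ref{T:main} (i)}

\begin{proof}
We may assume $1<s<\frac43$. Let $\sum_{j\ge0}P_j=1$ be an inhomogeneous Littlewood-Paley decomposition on $\R^2$.
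We define $\tu$ by \eqref{E:tu} with
\[
\tA(t,z)=\sum_{j\ge0}\chi\big(2^j\jz^{3/2}t^{-1/2}\big)P_j\bA(z).
\]
The cutoffs and their $\Gamma$-derivatives are bounded uniformly in $j$, and they vanish for $\jz\ge t^{1/3}$.
Since $\sum_j\|P_j\bA\|_{H^1\cap L^\infty}<\infty$, the function $\tA$ is bounded in $L^2\cap L^\infty$ and
$\|\Gamma^{\le1}\tA\|_{L^2}\lesssim t^{1/3}$. By \eqref{E:c}, $(\tu,\partial_t\tu)$ is bounded in $H^1\times L^2$.

Put
\[
\eps_M=\sup_{j\ge0}\ \max_{0\le k\le2}2^{j(s-k)}\|\nabla^kP_j\bA\|_{L^2(\jz\ge M)} .
\]
This is bounded and nonincreasing in $M$. It tends to zero as $M\to\infty$, because $2^{js}\|P_j\bA\|_{L^2}\to0$.

Let $t\in[T,2T]$, let $M\ge1$ be dyadic, and put $\mathcal C_M=\{M\le\jz<2M\}$ and $K=T^{1/2}M^{-3/2}$.
On $\mathcal C_M$, only the indices with $2^j\lesssim K$ contribute to $\tA$, only those with $2^j\sim K$ to $\Gamma_0\tA$,
and only those with $2^j\gtrsim K$ to $\bA-\tA$.
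In particular $\|\tA-\bA\|_{L^2(\mathcal C_M)}\lesssim K^{-s}$, and \eqref{E:a} gives
\[
\|\tu-\uap\|_{L^2}\lesssim t^{-s/2}(\log t)\sum_MM^{\frac{3s}2-2}+t^{-1}=o(t^{-1/2}).
\]
Interpolation with $\|\nabla^kP_j\bA\|_{L^\infty}\lesssim2^{jk}$ gives
$\|\nabla^kP_j\bA\|_{L^4(\mathcal C_M)}\lesssim\eps_M^{1/2}2^{j(k-s/2)}$. Summing in $j$, we find
\[
\|\Gamma_0\tA\|_{L^2(\mathcal C_M)}\lesssim\eps_MK^{-s},\qquad
\|\Gamma^{\le2}\tA\|_{L^2(\mathcal C_M)}+\|\Gamma\tA\|_{L^4(\mathcal C_M)}^2\lesssim\eps_MM^2K^{2-s}.
\]
Since $M^2K^2=T/M$, it follows from \eqref{E:d} and \eqref{E:jac} that
\[
\|\mathbf 1_{\mathcal C_M}(z)\cR(t)\|_{L^2_x}\lesssim\eps_M(1+M^{-1}\log T)^2\,T^{-1}M^{-1}K^{-s}.
\]
Hence, by Lemma \ref{L:cone}, for $I\subset[T,2T]$,
\[
T^{1/2}\|\cR\|_{\cN(I)}\lesssim\sum_{M^3\le2T}\eps_M(1+M^{-1}\log T)^2\Big(\frac{M^3}T\Big)^{\frac{s-1}2}.
\]
The terms with $M\le\log T$ contribute $O((\log T)^3T^{-(s-1)/2})$. The others contribute $O(\eps_{\log T})$.
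Thus $\rho(t)\to0$, and Proposition \ref{P:red} gives existence and uniqueness.

If $B_1=\overline{A_1}$, then $\uap$ is real, and $u=\bar u$ by uniqueness.
Conversely, let $u$ be real, so that $\|\Im\uap\|_{L^2}\to0$.
With $(\alpha_1,\alpha_2)=\Phi_\ell(\bA)$, we have $t\Im\uap=\Im((\alpha_1-\bar\alpha_2)e^{-i\tau})$.
For fixed $z$, an integration by parts shows that the mean of its square over $T\le t\le2T$ is half the mean of
$|\alpha_1-\bar\alpha_2|^2$, up to $o(1)$.
Now $|\alpha_1-\bar\alpha_2|\ge||A_1|-|B_1||$, and $|\alpha_1-\bar\alpha_2|=|A_1-\overline{B_1}|$ where $|A_1|=|B_1|$.
By \eqref{E:jac} and Fatou's lemma, $A_1=\overline{B_1}$.
\end{proof}

\subsection{Proof of Theorem \ref{T:main} (ii)}

\begin{proof}
This time we take $\tA=\chi(\jz/t)\bA$. Then $\jz^{-1}|\Gamma_0\tA|\lesssim t^{-1}|\bA|$, and
$\|\Gamma^{\le2}\tA\|_{L^2}+\|\Gamma\tA\|_{L^4}\lesssim\|\bA\|_{H^{2,2}}$.
Proposition \ref{P:app} shows that $(\tu,\partial_t\tu)$ is bounded in $H^1\times L^2$ and that
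\[
\|\tu-\uap\|_{L^2}\lesssim t^{-1},\qquad\|\cR\|_{L^2}\lesssim t^{-2}(\log t)^2 .
\]
By \eqref{E:str}, $\rho(t)\lesssim t^{-1/2}(\log t)^2$. Proposition \ref{P:red} gives the upper bound.

For the lower bound, suppose that $\|u-\uap\|_{L^2}=o(t^{-1}(\log t)^2)$. Then $u-\tu$ obeys the same estimate.
Fix $0\le\zeta\in C_c^\infty((1,2)\times\R^2)$ and put $\zeta_T=\zeta(\tau/T,z)$.
We work on the support of $\zeta_T$, where $t\sim T$, and where $\tA=\bA$ if $T$ is large. Let
\[
(a,b)=\jz^{-1}\bA,\qquad Y=(Y_1,Y_2)=\Phi_{\log t}(a,b),\qquad v=w_0(\tau,Y).
\]
Then $\tau\tu=v+\tau^{-1}w_1(\tau,Y)$. For $k\le2$ we have $|\partial_\tau^kY|\lesssim T^{-k}$, and the local $H^k_z$ norms
of $v$ and $w_1(\tau,Y)$ are $O((\log T)^k)$. By \eqref{E:X} and \eqref{E:w1},
\[
\tau\cR=\tau^{-2}\cL v+O(T^{-2}),\qquad \cP(\zeta_Tv)=O(T^{-1})
\]
in $L^2_z$, uniformly in $\tau$.
On the other hand, $\tau\cR=\cP(\tau\tu-\tau u)-\tau^{-1}(N(\tau\tu)-N(\tau u))$.
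We pair this identity with $\zeta_Tv$ and move $\cP$ to the second factor.
Since $\tau^2d\tau\,d\nu=dt\,dx$, $v$ is bounded, and $u,\tu$ are bounded in $L^2_x$, the Cauchy-Schwarz inequality gives
\begin{equation}\label{E:pair}
\Big|\iint\tau^{-2}\cL v\cdot\zeta_Tv\,d\tau\,d\nu\Big|
\lesssim\sup_{t\ge T}\|u-\tu\|_{L^2}+T^{-1}=o\big(T^{-1}(\log T)^2\big).
\end{equation}
Let $\nabla$ denote the gradient on $\Hy$. In $L^2_z$,
\[
\nabla v=i(\log T)\big(Y_1e^{-i\tau}\nabla S_A+Y_2e^{i\tau}\nabla S_B\big)+O(1).
\]
Integrate by parts in $z$ on the left of \eqref{E:pair}. The cross term of $|\nabla v|^2$ contains $e^{\pm2i\tau}$,
and gains a factor $T^{-1}$ by an integration by parts in $\tau$. So the integral in \eqref{E:pair} equals
\[
\frac{(\log T)^2}T\Big(\iint r^{-2}\zeta(r,z)\big(|a|^2|\nabla S_A|^2+|b|^2|\nabla S_B|^2\big)\,dr\,d\nu+o(1)\Big).
\]
Put $\sigma_1=\sigma(a,b)=2S_A/\lambda$ and $\sigma_2=\sigma(b,a)=-2S_B/\lambda$.
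As $\zeta$ is arbitrary, $a\nabla\sigma_1=b\nabla\sigma_2=0$ almost everywhere. Now consider
\[
H(z)=\frac1{2\pi}\int_0^{2\pi}|ae^{-i\theta}+be^{i\theta}|^3d\theta=\sigma_1|a|^2+\sigma_2|b|^2 .
\]
Differentiating the integral gives $\nabla H=\frac32(\sigma_1\nabla|a|^2+\sigma_2\nabla|b|^2)$.
Differentiating the right side gives $\nabla H=\sigma_1\nabla|a|^2+\sigma_2\nabla|b|^2$.
Hence $\nabla H=0$. Since $H$ tends to zero at infinity, $H=0$ and $\bA=0$, a contradiction.
\end{proof}

\section{Rough final states}\label{S:rough}

\subsection{Proof of Theorem \ref{T:rough} (i)}

The error now decays too slowly for Proposition \ref{P:red}.
We use instead the energy of $u$ relative to $\tu$, with a bounded weight in the spirit of Alinhac's ghost weight \cite{A}.
The amplitude is smoothed by the heat flow, as in \cite{SW}.

\begin{proof}
Let $\gamma=s/8$, and define $\tu$ by \eqref{E:tu} with
\[
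\tA=\chi(t^{-\gamma}\jz)\,\bA_t,\qquad \bA_t=\exp(t^{-1/2}\Delta_z)\bA .
\]
Then $\tu$ vanishes outside $\Sigma=\{|x|<t,\ \tau>t^{1-\gamma}\}$. We have
\[
\|\bA_t-\bA\|_{L^2}+\|\Gamma_0\bA_t\|_{L^2}\lesssim t^{-2\gamma},\qquad
\|\Gamma^{\le k}\tA\|_{L^2\cap L^\infty}\lesssim t^{k(\gamma+1/4)}\le t^{3k/8}\quad(k\le2).
\]
Where $\Gamma_0$ falls on the cutoff, we have $\jz\sim t^\gamma$ and $m\lesssim1$, and the $L^2$ norm of $\bA_t$ over this region tends to zero.
Proposition \ref{P:app} therefore shows that $(\tu,\partial_t\tu)$ is bounded in $H^1\times L^2$ and that
\begin{gather}
\|\tu-\uap\|_{L^2}\lesssim t^{-2\gamma}\log t,\qquad\|\cR\|_{L^2}=o(t^{-1-\gamma}),\label{E:r1}\\
|\partial_t\tu|\le\big(\|A_1\|_{L^\infty}+\|B_1\|_{L^\infty}+o(1)\big)\tau^{-1}\mathbf 1_\Sigma .\label{E:r2}
\end{gather}

Let $u_n$ be the solution with the same Cauchy data as $\tu$ at $t=n$, and let $h=u_n-\tu$. Put
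\begin{gather*}
e=\tfrac12(|\partial_th|^2+|\nabla h|^2+|h|^2),\qquad
\Pi=\tfrac\lambda3(|\tu+h|^3-|\tu|^3)-N(\tu)\cdot h,\\
N_2=N(\tu+h)-N(\tu)-N'(\tu)h .
\end{gather*}
Then $|\Pi|\lesssim(|\tu|+|h|)|h|^2$, and $|N_2|\le C_0|\lambda||h|^2$ with an absolute constant $C_0$.
The equation for $h$ gives, in the sense of distributions,
\begin{equation}\label{E:local}
\partial_t(e-\Pi)=\operatorname{div}(\partial_th\cdot\nabla h)-N_2\cdot\partial_t\tu-\cR\cdot\partial_th .
\end{equation}
Let $\eps=\gamma/4$. Define a Lipschitz weight $p$, with $1\le p\le2$, by $p=1+\eps\tau/t$ on $\Sigma$ and $p=1+\eps t^{-\gamma}$ elsewhere.
On $\Sigma$ we have $\partial_tp=\eps\tau^{-1}-\eps\tau t^{-2}$ and $|\nabla p|\le\eps\tau^{-1}$.
Consequently, almost everywhere,
\[
|\partial_tp|\le\eps t^{\gamma-1},\qquad
e\,\partial_tp-|\nabla p||\partial_th||\nabla h|\ge\frac\eps{2\tau}\mathbf 1_\Sigma|h|^2-\frac\eps te .
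\]
Since $\eps=s/32$, by \eqref{E:r2} we can choose the absolute constant $c_0$ so that
$p|N_2||\partial_t\tu|\le\frac\eps{2\tau}\mathbf 1_\Sigma|h|^2$ for large $t$.

Let $E_0=\int e\,dx$ and $E=\int p(e-\Pi)\,dx$. Suppose that $E_0^{1/2}\le\eta t^{-\gamma}$ on $[t_0,n]\subset[T,n]$.
If $\eta$ is small and $T$ is large, Sobolev's inequality gives
\[
\|\Pi\|_{L^1}\le C(t^{-1}+E_0^{1/2})E_0\le\tfrac14t^{-\gamma}E_0 .
\]
Hence $\frac12E_0\le E\le3E_0$ and $\|\Pi\,\partial_tp\|_{L^1}\le\eps t^{-1}E_0$.
Multiplying \eqref{E:local} by $p$ and integrating, we obtain
\[
E'\ge-\frac{2\eps}tE_0-C\|\cR\|_{L^2}E_0^{1/2}\ge-\frac\gamma tE-C\|\cR\|_{L^2}E^{1/2}.
\]
Since $E(n)=0$, it follows from \eqref{E:r1} that
\[
E_0(t)^{1/2}\lesssim\int_t^\infty(t'/t)^{\gamma/2}\|\cR(t')\|_{L^2}dt'=o(t^{-\gamma}),
\]
uniformly in $n$. For $T$ large, this improves the assumed bound.
By continuity, $u_n$ exists on $[T,n]$ and satisfies $E_0^{1/2}\le\eta t^{-\gamma}$ there.
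We pass to the limit as in Section \ref{S:red}, and conclude by \eqref{E:r1}.
\end{proof}

\subsection{Proof of Theorem \ref{T:rough} (ii)}

The idea is that a ripple of height $1/\log T$ in the amplitude becomes an oscillation of size one in the phase at time $T$.
If the ripple is fine enough, a fixed part of $\uap$ leaves the mass shell.

\begin{proof}
Let $T_j=e^{j!}$. For small $\eps>0$, put $A_1=\jz a(z)$, where
\[
a(z)=\eps\chi(|z|)\Big(2+\sum_{k\ge2}\frac{\cos(T_kz_1)}{k!}\Big).
\]
Then $a$ is continuous, $0\le a\le3\eps$, and $\tau\uap=a\exp(-i\tau+\frac{i\lambda}2a\log t)$.
Fix a nonzero function $0\le\zeta\in C_c^\infty((1,2)\times\{|z|<\frac12\})$, and set
\[
\Theta_j=-\tau+\frac{\lambda\eps}2\Big(2+\sum_{2\le k<j}\frac{\cos(T_kz_1)}{k!}\Big)\log t,\qquad
\varphi_j=\zeta(\tau/T_j,z)\,e^{i\Theta_j+iT_jz_1}.
\]
On the support of $\varphi_j$ we have $\log t=j!+O(1)$, and the first and second $z$-derivatives of $\Theta_j$
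are $O(j!\,T_{j-1}^2)=o(T_j)$. Thus, uniformly on this support as $j\to\infty$,
\begin{equation}\label{E:ripple}
\tau\uap=a\,e^{i\Theta_j+i\kappa\cos(T_jz_1)}+o(1),\qquad
\cP\varphi_j=(T_j/\tau)^2(1+z_1^2)\varphi_j+o(1),
\end{equation}
where $\kappa=\lambda\eps/2$.

Suppose that a distributional solution $u$ satisfies $\|u-\uap\|_{L^2}\to0$. By \eqref{E:box},
\[
\iint\tau u\,\overline{\cP\varphi_j}\,d\tau\,d\nu=\iint N(u)\,\tau^{-1}\overline{\varphi_j}\,dt\,dx=O(1),
\]
because $N(u)$ is bounded in $L^1_x$.
By the Cauchy-Schwarz inequality, replacing $u$ by $\uap$ changes the left side by $o(T_j)$.
We divide by $T_j$, insert \eqref{E:ripple}, and let $j\to\infty$.
A periodic function of $T_jz_1$ converges weakly to its mean, so
\[
\iint r^{-2}(1+z_1^2)\zeta(r,z)a(z)\,dr\,d\nu\cdot\frac1{2\pi}\int_0^{2\pi}e^{i\kappa\cos\theta-i\theta}d\theta=0 .
\]
The first factor is positive. The second is $\frac i2\kappa+O(\kappa^2)$, which is nonzero for small $\eps$.
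This is a contradiction.
\end{proof}

\appendix

\section{Properties of $\sigma$}\label{S:app}

\begin{proof}[Proof of Proposition \ref{P:flow}]
By the definition of $\sigma$ and gauge invariance,
\begin{equation}\label{E:asigma}
a\,\sigma(a,b)=\frac1{2\pi}\int_0^{2\pi}|a+be^{i\theta}|(a+be^{i\theta})\,d\theta
\end{equation}
for all $(a,b)\in\C^2$, both sides being zero if $a=0$.
Since $u\mapsto|u|u$ has a Lipschitz derivative, so does $a\sigma(a,b)$, and hence so does $X$.

The derivative of $\Re(|u|u)$ in the real direction is the Lipschitz function $n(u)=|u|+(\Re u)^2/|u|$.
Take the real part of \eqref{E:asigma} for $a,b\ge0$, and write it as the integral of its $a$-derivative. We obtain
\[
\sigma(a,b)=\frac1{2\pi}\int_0^{2\pi}\int_0^1n\big(r|a|+|b|e^{i\theta}\big)\,dr\,d\theta .
\]
This also holds for $a=0$, where the right side is $\frac32|b|$. Thus $\sigma$ is Lipschitz on $\C^2$.

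Let $\varphi=\frac\lambda2\sigma(a,b)$, and let $\alpha=ae^{ir\varphi}$ be the first component of $\Phi_r(Y)$.
The function $G=D_Y(a\varphi)-\varphi D_Ya$ is Lipschitz, and it equals $aD_Y\varphi$ almost everywhere. Therefore
\[
\partial_r\alpha=i\varphi\alpha,\qquad D_Y\alpha=e^{ir\varphi}(D_Ya+irG)
\]
in the sense of distributions. The right sides are locally Lipschitz, so $\alpha$ is $C^1$ with locally Lipschitz derivatives.
The stated bounds follow from these two formulas and one further differentiation.
The second component is obtained by exchanging $a$ and $b$ and changing the sign of $\lambda$.
\end{proof}

\end{document}
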